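\documentclass[12pt,twoside]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\U}{\mathrm{U}}
\DeclareMathOperator{\Hom}{Hom}
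\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Maximal representations in infinite rank]
{Maximal representations and higher Teichm\"uller spaces in infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be the fundamental group of a closed oriented surface of genus at least $2$, and let $A$ be a unital $C^*$-algebra. We prove that all deformations of a Fuchsian representation in the groups $\Sp_{2n}(A)$, $n\geq1$, are discrete and faithful if and only if no matrix algebra over $A$ is properly infinite. When $A$ has a tracial state, we prove a Milnor--Wood inequality and show that the maximal representations are quasi-isometric embeddings. This gives higher Teichm\"uller spaces for Hermitian groups of infinite rank. Over a factor of type $\mathrm{II}_1$ they contain representations which are not Anosov.
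\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\Sigma$ be a closed oriented surface of genus $g\geq2$ and let $\Gamma=\pi_1\Sigma$. A \emph{higher Teichm\"uller space} for a topological group $G$ is a connected component of $\Hom(\Gamma,G)$ all of whose points are discrete and faithful representations. Deciding which groups have such components is a basic problem about surface groups; see \cite{BIW-survey,Wienhard}. For $\PSL(2,\RR)$ they are the components of extremal Euler number \cite{Goldman}. Burger, Iozzi and Wienhard \cite{BIW} proved that every Lie group of Hermitian type has them, namely the components on which the Toledo invariant is maximal. In this paper we study the problem for Hermitian groups of infinite rank.

The classical Hermitian groups $\Sp(2n,\RR)$, $\U(n,n)$ and $\SO^*(4n)$ all have the form
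\[
\Sp_2(A)=\{h\in\GL_2(A): h^*Jh=J\},\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
for a finite-dimensional algebra with involution $A$. This point of view is developed in \cite{ABRRW}. The same formula defines a Banach--Lie group for every unital $C^*$-algebra $A$. It acts on the tube domain $\{z\in A:\operatorname{Im}z>0\}$, whose rank is infinite as soon as $A$ is infinite-dimensional. We write $\Sp_{2n}(A)=\Sp_2(M_n(A))$, and we always use the norm topology.

Fix a discrete and faithful representation $j:\Gamma\to\SL(2,\RR)$. Since $\SL(2,\RR)\subset\Sp_2(A)$, it lies in a connected component
\[
\cT(A)\subset\Hom(\Gamma,\Sp_2(A)),
\]
which we call the \emph{Fuchsian component}. We determine the algebras for which these components are higher Teichm\"uller spaces (see Theorems \ref{thm:discrete} and \ref{thm:infinite}).

\begin{theorem}\label{thm:A}
For a unital $C^*$-algebra $A$, the following are equivalent.
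\begin{enumerate}
\item No matrix algebra $M_n(A)$ is properly infinite.
\item For every $n$, the component $\cT(M_n(A))$ is a higher Teichm\"uller space.
\item For every $n$, all representations in $\cT(M_n(A))$ are faithful.
\end{enumerate}
If $A$ is exact, or is a von Neumann algebra, these conditions hold if and only if $A$ has a tracial state.
\end{theorem}

In the presence of a trace we obtain more, and for all the maximal components (see Proposition \ref{prop:MW} and Theorem \ref{thm:QI}).

\begin{theorem}\label{thm:B}
A tracial state on $A$ determines a locally constant Toledo invariant $T:\Hom(\Gamma,\Sp_2(A))\to\RR$, which satisfies
\[|T(\rho)|\leq 2g-2,\]
with equality on $\cT(A)$. If equality holds for $\rho$, then $\rho$ is a quasi-isometric embedding: there are $c,C>0$ such that
\[\log\|\rho(\gamma)\|\geq c|\gamma|-C\qquad\text{for all }\gamma\in\Gamma,\]
where $|\gamma|$ is the word length.
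\end{theorem}

For finite-dimensional $A$ this is known from \cite{BILW,BIW}. The closest earlier work in infinite dimensions is by Duchesne, L\'ecureux and Pozzetti \cite{DLP}, who study maximal representations in $\mathrm{PU}(p,\infty)$ and $\mathrm{PO}(2,\infty)$ by means of bounded cohomology and boundary maps. These groups have finite rank, which serves there as a substitute for local compactness. Maximal measurable cocycles with finite-dimensional target are treated in \cite{Savini}. Hitchin \cite{Hitchin} has proposed an infinite rank analogue of the Hitchin component, using diffeomorphism groups instead of operators. To our knowledge, the Hermitian groups of infinite rank had not been treated.

In finite dimensions, maximal representations are Anosov \cite{BILW}. In particular, for a maximal $\rho:\Gamma\to\U(n,n)$ and $\gamma\neq1$, the matrix $\rho(\gamma)$ has no eigenvalue of modulus one. This fails in infinite rank, so Theorem \ref{thm:B} cannot be reached through the Anosov property.

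\begin{theorem}\label{thm:C}
Let $M$ be a factor of type $\mathrm{II}_1$. Then the higher Teichm\"uller space $\cT(M)$ contains a representation $\rho$ such that $1$ is in the spectrum of $\rho(\gamma)$ for every $\gamma\in\Gamma$.
\end{theorem}

We define $T$ through the signature of the twisted intersection form of $\Sigma$. In finite dimensions the relation between the two goes back to Lusztig \cite{Lusztig} and Meyer \cite{Meyer}; see also \cite{KPW}. Signatures over rings with involution go back to Mishchenko \cite{Mishchenko}. Equality in the Milnor--Wood inequality makes the intersection form positive on all finite covers. As a consequence, the Cayley transforms of the holonomies increase along nested sequences of axes in the hyperbolic plane. This monotonicity takes the place of the boundary map. Monotone families of quadratic forms were used to produce growth by Wojtkowski \cite{Wojtkowski}, and to characterise maximal representations in $\Sp(2n,\RR)$ by Davalo \cite{Davalo}. For the converse in Theorem \ref{thm:A} we make $j$ triangular over the circle at infinity. We then use Kirchberg's embedding theorem \cite{KP} and the connectedness of the moduli spaces of $\U(p,q)$-Higgs bundles \cite{BGGH}.

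Our $C^*$-algebras are complex, unital and non-zero. The positive results apply to real $C^*$-algebras too, through the inclusion $\Sp_2(A)\subset\Sp_2(A\otimes\CC)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{General results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Algebras with dimension}

A $C^*$-algebra is \emph{properly infinite} if it contains two isometries with orthogonal ranges. Such an algebra has no tracial state. A von Neumann algebra has a tracial state if and only if it is not properly infinite. In general we have the following result, which comes from the theory of dimension functions and quasitraces.

\begin{theorem}[\cite{Cuntz-dim,BH,Haagerup}]\label{thm:BH}
Suppose that no $M_n(A)$ is properly infinite. Then there is a unital $*$-homomorphism from $A$ to a finite $AW^*$-factor. If $A$ is also exact, then it has a tracial state.
\end{theorem}

By an \emph{algebra with dimension} we mean either a finite $AW^*$-factor with its normalised dimension function, or a von Neumann algebra with a faithful normal tracial state. If $A$ has a tracial state, the GNS construction maps it to an algebra of the second kind.

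An algebra with dimension $M$ is contained in its regular ring $\cU$. For a von Neumann algebra, $\cU$ is the $*$-algebra of affiliated operators. We use the following standard facts; see \cite[Chapters 6, 8 and 9]{Berberian} and \cite[Chapter 8]{Luck}. All submodules below are finitely generated right submodules.
\begin{itemize}
\item The submodules of $\cU^k$ are the modules $p\,\cU^k$, with $p\in M_k(M)$ a projection. They are closed under finite sums and intersections, and under images and preimages by matrices. They have a real-valued dimension, additive in exact sequences and positive on non-zero modules, with $\dim\cU^k=k$. In particular, an injective element of $M_k(\cU)$ is invertible.
\item The self-adjoint elements of $M_k(\cU)$ are partially ordered and have spectral projections in $M_k(M)$. For $v\in\cU^k$ we have $v^*v\geq0$, with equality only if $v=0$. If $h=h^*$ does not satisfy $h\geq0$, then $php\leq-\varepsilon p$ for some projection $p\neq0$ and some $\varepsilon>0$. Thus $h\geq0$ if and only if $v^*hv\geq0$ for all $v\in\cU^k$.
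\item Let $h\in M_k(\cU)$ be self-adjoint and invertible, and let $S_R(h)$ be the spectral submodule on which $R^{-1}\leq|h|\leq R$. Then $\dim S_R(h)\to k$ as $R\to\infty$.
\end{itemize}

\subsection{The intersection form}

Let $\rho:\Gamma\to\Sp_2(A)$. Let $W$ be either a Hilbert space on which $A$ is represented, or the module $\cU^d$, on which $A$ acts through a unital $*$-homomorphism $A\to M_d(M)$. In both cases $W$ has an inner product, with values in $\CC$ or in $\cU$, which we take to be linear in the second variable. Then $E=W^2$ is a $\Gamma$-module with an invariant skew-Hermitian form
\[\omega(v,w)=\langle v,Jw\rangle.\]
We regard $E$ as a local system on $\Sigma$. An $E$-valued differential form is, locally, a finite sum of real forms multiplied by flat sections. On $1$-forms, the pairing $\int\omega(u\wedge u')$ is Hermitian.

The group $H^1(\Sigma,E)$ can jump when $\rho$ varies, so we work with a larger space. Let $\Sigma_0$ be the complement of an open disc in $\Sigma$. Parametrise its oriented boundary by $t\in\RR/\ZZ$, and place the base point on it. The local system is trivial near the closed disc. Let $\cC$ be the space of closed $E$-valued $1$-forms $u$ on $\Sigma_0$ whose pull-back to $\partial\Sigma_0$ equals $\delta(u)\,dt$ for some $\delta(u)\in E$, modulo the forms $df$ with $f|_{\partial\Sigma_0}=0$.

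Any closed form can be given this boundary behaviour by adding a form $df$, with $f$ supported in a collar and vanishing at the base point. Hence the periods along the $2g$ standard generators of the free group $\pi_1\Sigma_0$ give an isomorphism $\cC\cong E^{2g}$. By Stokes' theorem, the form
\[B(u,u')=\int_{\Sigma_0}\omega(u\wedge u')\]
is well defined on $\cC$.

\begin{proposition}\label{prop:matrix}
The form $B$ is given by a self-adjoint matrix $B_\rho\in M_{4g}(A)$, which is independent of $W$, depends continuously on $\rho$, and is invertible.
\end{proposition}
\proof
Choose, once and for all, forms $u_1,\dots,u_{2g}$ as above with values in the local system $\RR[\Gamma]$, whose periods are the standard basis of $\RR[\Gamma]^{2g}$. The class with periods $(v_k)\in E^{2g}$ is the sum of the images of the $u_k$ under the maps $x\mapsto\rho(x)v_k$. For $x,y\in\Gamma$ we have $\omega(\rho(x)v,\rho(y)w)=\langle v,J\rho(x^{-1}y)w\rangle$. So $B$ is given by a matrix with blocks $J\rho(b_{kl})$, where the elements $b_{kl}\in\RR[\Gamma]$ depend neither on $\rho$ nor on $W$. This matrix is continuous in $\rho$. It is self-adjoint, because $B$ is Hermitian when $W$ is a faithful representation.

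A non-invertible self-adjoint element of a $C^*$-algebra has a kernel in some Hilbert space representation. So it suffices to show that $B$ is non-degenerate whenever $W$ is a Hilbert space. Let $\chi$ be a function supported in a collar of $\partial\Sigma_0$ and equal to $1$ near $\partial\Sigma_0$. For $v\in E$ and $u\in\cC$, Stokes' theorem gives
\begin{equation}\label{eq:delta}
B(d(\chi v),u)=\omega(v,\delta(u)).
\end{equation}
Suppose that $u$ is in the kernel of $B$. By \eqref{eq:delta}, it pulls back to zero on the boundary, and so it pairs trivially with every exact form. Therefore it pairs trivially with every closed form on $\Sigma_0$. Apply this to $\eta v$, where $\eta$ is a Thom form of a properly embedded arc $\alpha$ and $v$ is a flat section near $\alpha$. We get $\omega(v,\int_\alpha u)=0$ for all $\alpha$ and $v$. Hence all periods of $u$ vanish.
\endproof

\subsection{Toledo invariant and Milnor--Wood inequality}

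\begin{definition}
Let $p_\pm$ be the positive and negative spectral projections of $B_\rho$. The \emph{signature} of $\rho$ is
\[\sign(\rho)=[p_+]-[p_-]\in K_0(A).\]
Let $\tau:K_0(A)\to\RR$ be induced by a tracial state, or by a unital $*$-homomorphism to an algebra with dimension. The \emph{Toledo invariant} of $\rho$ is $T(\rho)=\frac12\tau(\sign(\rho))$. We say that $\rho$ is \emph{maximal} if $T(\rho)=2g-2$.
\end{definition}

The signature is natural in $A$ and additive under direct sums. It is locally constant by Proposition \ref{prop:matrix}. If $\theta:\Gamma\to\U(d)$, then $\rho\otimes\theta$ takes values in $\Sp_2(M_d(A))$. Since $\Hom(\Gamma,\U(d))$ is connected \cite{AB,HoLiu}, we have
\begin{equation}\label{eq:twist}
\sign(\rho\otimes\theta)=d\,\sign(\rho)\quad\text{in }K_0(M_d(A))=K_0(A).
\end{equation}

\begin{lemma}\label{lem:generic}
Let $M$ be an algebra with dimension, and let $\rho:\Gamma\to\Sp_2(M)$ and $\phi:\Gamma\to\ZZ$ be homomorphisms. There is $z\in\U(1)$ such that $z^{\phi(\gamma)}\rho(\gamma)-1$ is invertible in $M_2(\cU)$ whenever $\phi(\gamma)\neq0$.
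\end{lemma}
\proof
For fixed $\gamma$, the submodules $\ker(\rho(\gamma)-\zeta)\subset\cU^2$, $\zeta\in\CC$, are independent. Their dimensions add up to at most $2$, so only countably many are non-zero. Hence only countably many values of $z$ must be avoided.
\endproof

\begin{proposition}\label{prop:MW}
Let $M$ be an algebra with dimension and let $\rho:\Gamma\to\Sp_2(M)$. Then $|T(\rho)|\leq2g-2$.

Suppose that $\rho$ is maximal. Let $\Sigma'\to\Sigma$ be a connected finite cover such that $\pi_1\Sigma'$ fixes no non-zero vector of $\cU^2$. Then
\[\int_{\Sigma'}\omega(u\wedge u)\geq0\]
for every closed $1$-form $u$ on $\Sigma'$ with values in the local system $\cU^2$.
\end{proposition}
\proof
Let $\theta:\Gamma\to\U(d)$ be such that $\rho\otimes\theta$ fixes no non-zero vector of $E=\cU^{2d}$. Split $\cC=\cU^{4gd}$ as $\cC_+\oplus\cC_-$, using the spectral projections of $B_{\rho\otimes\theta}$. By \eqref{eq:twist},
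\[\dim\cC_\pm=d\,(2g\pm T(\rho)).\]
A submodule on which $B\leq0$ meets $\cC_+$ trivially, so its dimension is at most $\dim\cC_-$. The same holds with the signs exchanged.

The period of $d(\chi v)$ along $\gamma$ is $(\rho\otimes\theta)(\gamma)v-v$. Hence the submodule $N=\{d(\chi v):v\in E\}$ has dimension $2d$. By \eqref{eq:delta}, it is isotropic and orthogonal to $\ker\delta$. Thus $2d\leq\dim\cC_\pm$, which says that $|T(\rho)|\leq2g-2$. A suitable $\theta$ exists by Lemma \ref{lem:generic}, so the inequality is proved.

If $\rho$ is maximal, then $\dim\cC_-=\dim N$. Let $u\in\ker\delta$, and suppose that $B(u,u)\geq0$ fails. Choose a projection $p\neq0$ in $M$ with $pB(u,u)p\leq-\varepsilon p$. Then $B\leq0$ on $N+up\,\cU$, and the map $x\mapsto ux$ embeds $p\,\cU$ in $\cC/N$. So this submodule has dimension greater than $\dim\cC_-$, which is impossible. Hence $B\geq0$ on $\ker\delta$. Every closed $E$-valued $1$-form $u$ on $\Sigma$ is cohomologous to one which vanishes near the disc. It follows that $\int_\Sigma\omega(u\wedge u)\geq0$.

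Finally, take for $\theta$ the permutation representation on $\Gamma/\pi_1\Sigma'$. The vectors fixed by $\rho\otimes\theta$ correspond to those of $\cU^2$ fixed by $\pi_1\Sigma'$. Forms on $\Sigma'$ with values in $\cU^2$ are the same as forms on $\Sigma$ with values in $E$, and the two integrals agree.
\endproof

\begin{remark}\label{rmk:fuchsian}
If $A=\CC$ and there are no fixed vectors, then $N^\perp/N=H^1(\Sigma,\CC^2)$, so $\sign(\rho)$ is the usual twisted signature. By \cite{Lusztig,Meyer} it equals $\pm(4g-4)$ for $\rho=j$. Conjugation by $\diag(1,-1)$ is an automorphism of $\Sp_2(A)$ which reverses the sign of $\omega$, and hence of the signature. So we may assume that
\[\sign(j)=(4g-4)[1]\in K_0(A).\]
Then every representation in $\cT(A)$ is maximal. For the same reason, statements about maximal representations carry over to those with $T(\rho)=2-2g$.
\end{remark}

\subsection{A path to the regular representation}

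\begin{lemma}\label{lem:path}
There are a finitely generated Coxeter group $\Lambda\supset\Gamma$ and homomorphisms $\theta_t$, $t\in[0,1]$, from $\Gamma$ to the unitary group of $\CC[\Lambda]$, such that $\theta_0(\gamma)=1$ and $\theta_1(\gamma)=\gamma$. Each path $t\mapsto\theta_t(\gamma)$ is continuous and lies in a finite-dimensional subspace.
\end{lemma}
\proof
By \cite{CW}, the group $\Gamma$ embeds in a right-angled Artin group, with finitely many standard generators $x_i$. Let $\Lambda$ be the graph product, over the same graph, of infinite dihedral groups generated by involutions $r_i,r_i'$. The map $x_i\mapsto r_ir_i'$ is an embedding; see \cite{HW}. For an involution $r$, the element
\[r^t=\tfrac12(1+r)+\tfrac12e^{\sqrt{-1}\pi t}(1-r)\]
is unitary. The assignment $x_i\mapsto r_i^t(r_i')^t$ preserves the commutation relations, and $\theta_t$ is its restriction to $\Gamma$.
\endproof

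Being finitely generated and linear, $\Gamma$ and $\Lambda$ are residually finite, and they are exact by \cite{GHW}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Representations over algebras with dimension}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout this section, $M$ is an algebra with dimension and $\rho:\Gamma\to\Sp_2(M)$ is maximal. We fix a hyperbolic structure $\Sigma=\Gamma\backslash\HH^2$.

\subsection{Nested axes}

For $b\in\Gamma\setminus\{1\}$, orient the axis of $b$ in the direction of translation, and let $H_b$ be the half-plane on its right.

Choose $\varepsilon>0$ so small that the following holds. If an oriented geodesic passes within $\varepsilon$, in $T^1\HH^2$, of a unit normal to a line $\ell$ at a point $y$, then it crosses $\ell$ towards the same side as this normal, within distance $1$ of $y$, and at an angle between $\pi/4$ and $3\pi/4$.

Now choose $a\in\Gamma$ whose closed geodesic is $\varepsilon$-dense in $T^1\Sigma$ and is not null-homologous. Such an element exists. Indeed, transitivity of the geodesic flow and the closing lemma give an element $w$ whose closed geodesic is $\varepsilon/2$-dense. If $w$ is null-homologous, take $a=w^Ns$, with $s$ not null-homologous and $N$ large. We also fix $\phi:\Gamma\to\ZZ$ with $\phi(a)\neq0$.

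Let one of $b,b'$ be conjugate to $a$ and the other to $a^2$. Suppose that $H_{b'}\subset H_b$, and that the two axes are at distance at least $D$. The axes of $b^{-1}$ and $b'$ then form the oriented boundary of the region between them. If $D$ is large enough in terms of the length of $a$, there is a right-angled hexagon with three consecutive sides given by half a period of one axis, the common perpendicular, and half a period of the other axis. Consequently the convex core of $\langle b,b'\rangle\backslash\HH^2$ is a pair of pants. The elements $b^{-1}$ and $b'$ represent two of its boundary curves, and the common perpendicular projects to an embedded arc joining them. We fix such a $D$, and write
\[b\prec b'\]
in this situation. This relation is invariant under conjugation.

\begin{lemma}\label{lem:chain}
Fix $o\in\HH^2$. There are $L,C_0>0$ with the following property. Let $\ell:\RR\to\HH^2$ be a unit speed geodesic. Then there are $\gamma_i\in\Gamma$, $i\geq0$, with $d(\gamma_io,\ell(iL))\leq C_0$, such that the elements
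\[
b_i=\begin{cases}\gamma_ia\gamma_i^{-1}& i\text{ even},\\ \gamma_ia^2\gamma_i^{-1}& i\text{ odd}\end{cases}
\]
satisfy $b_0\prec b_1\prec b_2\prec\cdots$. Moreover, $\ell$ crosses each of their axes transversally, entering $H_{b_i}$.
\end{lemma}
\proof
Choose $\gamma_i$ so that the axis of $b_i$ passes within $\varepsilon$ of the left-pointing unit normal at $\ell(iL)$. Multiplying $\gamma_i$ on the right by a power of $a$ gives the bound on $d(\gamma_io,\ell(iL))$. The angles of crossing are bounded away from $0$ and $\pi$. So the distance between consecutive axes is at least $L$ minus a universal constant, and we take $L$ large.
\endproof

\subsection{Cayley transform and monotonicity}

Take $z$ as in Lemma \ref{lem:generic}, and put $\rho'(\gamma)=z^{\phi(\gamma)}\rho(\gamma)$. This representation is maximal, by \eqref{eq:twist}. For $b\in\Gamma$ with $\phi(b)\neq0$, define elements of $M_2(\cU)$ by
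\[
C_b=(\rho'(b)+1)(\rho'(b)-1)^{-1},\qquad Q_b=JC_b.
\]
From $\rho'(b)^*J=J\rho'(b)^{-1}$ we get $C_b^*J=-JC_b$, so $Q_b$ is self-adjoint. It is invertible, because $\rho'(b^2)-1$ is. Furthermore,
\begin{equation}\label{eq:equiv}
Q_{b^{-1}}=-Q_b,\qquad
Q_{\gamma^{-1}b\gamma}=\rho(\gamma)^*Q_b\,\rho(\gamma).
\end{equation}

The next result is where maximality is used. The form which appears in its proof is the one defining Meyer's signature cocycle \cite{Meyer}.

\begin{proposition}\label{prop:monotone}
If $b\prec b'$, then $Q_{b'}-Q_b$ is positive and invertible in $M_2(\cU)$.
\end{proposition}
\proof
We have
\[
Q_{b'}-Q_b=2J(\rho'(b')-1)^{-1}\rho'(b)\bigl(1-\rho'(b^{-1}b')\bigr)(\rho'(b)-1)^{-1},
\]
and this is invertible because $\phi(b^{-1}b')=\pm\phi(a)\neq0$.

Put $c_1=b^{-1}$ and $c_2=b'$, and let $P$ be the corresponding pair of pants. Scott's theorem \cite{Scott} says that a compact subset of a cover of $\Sigma$ with finitely generated fundamental group embeds in an intermediate finite cover. So $P$ embeds in a finite cover $\Sigma'$ with $c_1,c_2\in\pi_1\Sigma'$. As $\rho'(c_1)-1$ is invertible, Proposition \ref{prop:MW} applies to $\rho'$ and $\Sigma'$.

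Let $w\in\cU^2$, and let $\alpha\subset P$ be the image of the common perpendicular of the two axes. Through this lift, $w$ defines a flat section near $\alpha$. Let $\eta$ be a Thom form of $\alpha$, with integrals $1$ and $-1$ over the boundary curves $c_1$ and $c_2$. Put $u_0=\eta w$.

On a collar of $c_1$, the form $u_0$ has a primitive. Along the axis of $c_1$, this primitive passes from a value $x$ to the value $x+w$ as it crosses $\alpha$. It descends to the collar precisely when $x+w=\rho'(c_1)x$. So $x=(\rho'(c_1)-1)^{-1}w$, and
\[x+\tfrac12w=\tfrac12C_{c_1}w.\]
The same holds at $c_2$, with $-w$ in place of $w$. Cutting off these primitives, we obtain a section $f$ on $P$ such that $u=u_0-df$ vanishes near $\partial P$. Extend $u$ by zero to $\Sigma'$.

Since $\eta\wedge\eta=0$, Stokes' theorem gives
\[
\int_{\Sigma'}\omega(u\wedge u)=\int_P\omega(u\wedge u_0)=-\int_{\partial P}\omega(f,u_0).
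\]
The contribution of $c_1$ to the right-hand side is
\[
-\int_0^1\omega(x+sw,w)\,ds=-\tfrac12\omega(C_{c_1}w,w)=\tfrac12w^*Q_{c_1}w.
\]
That of $c_2$ is $\frac12w^*Q_{c_2}w$, and the third boundary curve contributes nothing. By Proposition \ref{prop:MW} and \eqref{eq:equiv}, we conclude that $w^*(Q_{b'}-Q_b)w\geq0$ for all $w$.
\endproof

\subsection{Discreteness}

\begin{theorem}\label{thm:discrete}
A maximal representation over an algebra with dimension is discrete and faithful.
\end{theorem}
\proof
Suppose not. Since $\Gamma$ is torsion-free, there are then distinct elements $\sigma_k\in\Gamma$ with $\rho(\sigma_k)\to1$. After passing to a subsequence, there are $\xi^\pm\in\partial\HH^2$ such that $\sigma_k\to\xi^+$ locally uniformly on $\overline{\HH^2}\setminus\{\xi^-\}$. We may assume that $\xi^+\neq\xi^-$. Indeed, if both are equal to $\xi$, choose $s\in\Gamma$ with $s\xi\neq\xi$ and replace $\sigma_k$ by $\sigma_ks\sigma_ks^{-1}$. The images under $\rho$ still tend to $1$, and the two points become $\xi$ and $s\xi$.

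Apply Lemma \ref{lem:chain} to the geodesic from $\xi^-$ to $\xi^+$. The closure of $H_{b_0}$ does not contain $\xi^-$, so the half-planes $\sigma_kH_{b_0}$ shrink to $\xi^+$. For large $k$ we therefore have
\[b_0\prec b_1\prec\sigma_kb_0\sigma_k^{-1}.\]
Write $Q=Q_{b_0}$, $e=Q_{b_1}-Q_{b_0}$ and $h_k=\rho(\sigma_k)^{-1}$. By Proposition \ref{prop:monotone} and \eqref{eq:equiv}, the element $e$ is positive and invertible, and
\[h_k^*Qh_k-Q\geq e.\]

Choose $R$ so that $S_R(Q)$ and $S_R(e)$ have codimension less than $1/2$ in $\cU^2$. Let $\widetilde Q\in M_2(M)$ be the product of $Q$ with the projection onto $S_R(Q)$. For each $k$ there is a non-zero vector
\[v\in S_R(Q)\cap h_k^{-1}S_R(Q)\cap S_R(e).\]
For large $k$ it satisfies
\[
R^{-1}v^*v\leq v^*ev\leq v^*(h_k^*\widetilde Qh_k-\widetilde Q)v
\leq\|h_k^*\widetilde Qh_k-\widetilde Q\|\,v^*v.
\]
This is impossible, since $h_k\to1$ in norm.
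\endproof

\subsection{Quasi-isometric embeddings}

Assume now that $M$ is a von Neumann algebra with a faithful normal tracial state $\tau$, extended to $M_2(M)$ with $\tau(1)=2$. The increments in Proposition \ref{prop:monotone} are only bounded below outside a submodule of small dimension, and this submodule changes at each step of a chain. The Fuglede--Kadison determinant allows us to add up the gains nevertheless. We use its multiplicativity \cite{FK} in the form
\begin{equation}\label{eq:FK}
\tau\log(x^{-1/2}yx^{-1/2})=\tau\log y-\tau\log x,
\end{equation}
valid for positive invertible elements $x,y$ of a von Neumann algebra with a finite trace.

\begin{lemma}\label{lem:growth}
Let $F$ be a finite set of invertible self-adjoint elements of $M_2(\cU)$. There are $c,C>0$ with the following property. Let $q_0\leq q_1\leq\dots\leq q_n$ satisfy
\[q_i=h_i^*r_ih_i,\qquad q_{i+1}-q_i=h_i^*e_ih_i,\]
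with $r_i,e_i\in F$ and $h_i\in\GL_2(M)$. Suppose that the positive spectral submodule of $r_0$ has dimension at least $1$. Then $\log\|h_nh_0^{-1}\|\geq cn-C$.
\end{lemma}
\proof
Applying the congruence by $h_0^{-1}$ to all the $q_i$, we may assume that $h_0=1$. Choose $R>1$ so that $S_R(r)$ has codimension at most $1/8$ for every $r\in F$. Let $V$ be the intersection of the positive part of $S_R(r_0)$ with $h_n^{-1}S_R(r_n)$. Then $\dim V\geq3/4$. Let $p$ be the projection onto $V$, and put $x_i=pq_ip$. We have
\begin{equation}\label{eq:sandwich}
R^{-1}p\leq x_0\leq\dots\leq x_n\leq R\|h_n\|^2p.
\end{equation}
So the $x_i$ are positive invertible elements of $pM_2(M)p$.

The submodule $V_i=V\cap h_i^{-1}(S_R(r_i)\cap S_R(e_i))$ has dimension at least $1/2$. For $v\in V_i$,
\[
v^*(x_{i+1}-x_i)v\geq R^{-1}(h_iv)^*(h_iv)\geq R^{-2}v^*x_iv.
\]
Thus $y_i=x_i^{-1/2}x_{i+1}x_i^{-1/2}$ satisfies $y_i\geq p$, and its spectral submodule for $[1,1+R^{-2})$ meets $x_i^{1/2}V_i$ trivially. It follows that $\tau\log y_i\geq\frac12\log(1+R^{-2})$. Summing over $i$, and using \eqref{eq:FK} and \eqref{eq:sandwich}, we obtain
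\[
\tfrac n2\log(1+R^{-2})\leq\tau\log x_n-\tau\log x_0\leq2\log(R^2\|h_n\|^2).
\]
This is the required bound.
\endproof

\begin{theorem}\label{thm:QI}
There are $c,C>0$ such that $\log\|\rho(\gamma)\|\geq c|\gamma|-C$ for all $\gamma\in\Gamma$.
\end{theorem}
\proof
Apply Lemma \ref{lem:chain} to a geodesic which starts at $o$ and passes through $\gamma o$. Let $n$ be the largest even integer with $nL\leq d(o,\gamma o)$. Then $n$ is comparable to $|\gamma|$, up to additive and multiplicative constants. The elements $\gamma_0$, $\gamma_i^{-1}\gamma_{i\pm1}$ and $\gamma_n^{-1}\gamma$ belong to a finite set which is independent of $\gamma$.

Put $q_i=Q_{b_i}$ and $h_i=\rho(\gamma_i)^{-1}$. The sequence $q_i$ is increasing, with invertible increments, by Proposition \ref{prop:monotone}. By \eqref{eq:equiv}, each of $q_i$, $q_{i+1}-q_i$ and $q_i-q_{i-1}$ has the form $h_i^*rh_i$, with $r$ in a fixed finite set. For $q_0$ and $q_n$ we have $r=Q_a$. Since $Q_a$ is invertible, its positive or its negative spectral submodule has dimension at least $1$. In the first case we apply Lemma \ref{lem:growth} to $(q_i)$, and in the second to $(-q_{n-i})$.

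For $h\in\Sp_2(M)$ we have $h^{-1}=J^{-1}h^*J$, so $\|h^{-1}\|=\|h\|$. In both cases, therefore, $\log\|\rho(\gamma_0^{-1}\gamma_n)\|\geq cn-C$. As $\gamma=\gamma_0(\gamma_0^{-1}\gamma_n)(\gamma_n^{-1}\gamma)$, the result follows after changing the constants.
\endproof

This proves Theorem \ref{thm:B}. Indeed, the GNS homomorphism of a tracial state preserves $T$ and does not increase norms, so it suffices to apply Proposition \ref{prop:MW}, Remark \ref{rmk:fuchsian} and Theorem \ref{thm:QI}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Representations over properly infinite algebras}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The Cuntz algebra $\cO_2$}

We need the following facts.

\begin{theorem}[\cite{KP,Cuntz-K}]\label{thm:O2}
Every separable exact $C^*$-algebra embeds unitally in $\cO_2$, and any two such embeddings are approximately unitarily equivalent. The unitary group of $\cO_2$ is connected.
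\end{theorem}

Let $A$ be separable and exact. For $\rho:\Gamma\to\Sp_2(A)$, denote by $[\rho]$ the connected component of $\Hom(\Gamma,\Sp_2(\cO_2))$ which contains the image of $\rho$ under a unital embedding $A\to\cO_2$. Components are closed, so $[\rho]$ does not depend on the embedding, by Theorem \ref{thm:O2}. In particular, it does not change if we enlarge $A$ to another separable exact algebra with the same unit. It is constant along paths of representations.

It is also unchanged if $\rho$ is conjugated by a unitary element of $\Sp_2(A)$. Indeed, the unitary elements of $\Sp_2(\cO_2)$ are the unitaries commuting with $J$, and they form a connected group, isomorphic to $\U(\cO_2)\times\U(\cO_2)$.

\begin{proposition}\label{prop:O2}
The component $\cT(\cO_2)$ contains the trivial representation.
\end{proposition}
\proof
Let $\lambda:\Gamma\to C_r^*(\Gamma)$ be the regular representation, and let $1$ denote the trivial representation in $\SL(2,\RR)$. The algebra $C_r^*(\Lambda)$ is exact and contains $C_r^*(\Gamma)$. So the paths $j\otimes\theta_t$ and $1\otimes\theta_t$ given by Lemma \ref{lem:path} show that
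\[[j]=[j\otimes\lambda],\qquad[1]=[1\otimes\lambda].\]

Let $\Gamma$ act through $j$ on the circle $S^1$ of rays in $\RR^2$. The reduced crossed product $C(S^1)\rtimes_r\Gamma$ is exact, because $\Gamma$ is, and it contains $C_r^*(\Gamma)$. For a unit vector $\xi$, let $\kappa(\xi)\in\SO(2)$ be the rotation with first column $\xi$. Then $\kappa$ is a unitary element of $\Sp_2(C(S^1))$, and
\[\kappa^{-1}\bigl(j(\gamma)\otimes\lambda(\gamma)\bigr)\kappa=\lambda(\gamma)\,c_\gamma,\]
where
\[
c_\gamma(\xi)=\kappa(\gamma\xi)^{-1}j(\gamma)\kappa(\xi)
=\begin{pmatrix}|j(\gamma)\xi|&*\\0&|j(\gamma)\xi|^{-1}\end{pmatrix}.
\]
Any continuous $\SL(2,\RR)$-valued cocycle $c$ defines a representation $\gamma\mapsto\lambda(\gamma)c_\gamma$. Multiply the upper right entry of $c_\gamma$ by $t$, with $t$ going from $1$ to $0$. Then raise the diagonal entries to the power $t$, again with $t$ going from $1$ to $0$. Both operations preserve the cocycle identity, and they are continuous in norm. Hence $[j\otimes\lambda]=[1\otimes\lambda]$.
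\endproof

\begin{remark}
Taking signatures along the last path gives $(4g-4)[1]=0$ in $K_0(C(S^1)\rtimes_r\Gamma)$. This agrees with the known fact that the unit of the boundary crossed product of $\Gamma$ is a torsion class; see \cite{EM}.
\end{remark}

\subsection{Connected components}

For the Cuntz algebra $\cO_\infty$, the class $[1]$ has infinite order in $K_0$, so $j$ cannot be deformed to the trivial representation. We use Proposition \ref{prop:O2} to produce a large trivial summand instead. The following consequence of the theory of Higgs bundles then takes over.

\begin{theorem}[\cite{BGGH}]\label{thm:BGGH}
Two representations $\Gamma\to\U(p,q)$ with the same Toledo invariant lie in the same connected component of $\Hom(\Gamma,\U(p,q))$.
\end{theorem}

The result is stated in \cite{BGGH} as the connectedness of the moduli spaces of $\U(p,q)$-Higgs bundles with fixed degrees. The form above follows by the non-abelian Hodge correspondence, since $\U(p,q)$ is connected and every orbit closure contains a reductive representation.

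\begin{lemma}\label{lem:finite}
Let $N=2g-2$. In $\Sp_2(M_N(\CC))\cong\U(N,N)$, the component of $j\oplus1^{\oplus(N-1)}$ contains a representation which is not faithful.
\end{lemma}
\proof
In this proof we use the classical Toledo invariant, which is additive under direct sums and takes the value $2g-2$ on $j$.

Choose $x,y\in\SL(2,\RR)$ whose commutator has trace zero, for instance lifts of the generators of a hyperbolic torus with one cone point of order $2$. Then $[x,y]^2=-1$. Let $p,q\in\U(2)$ be anticommuting involutions. On the standard generators $\alpha_i,\beta_i$ of $\Gamma$, define
\[
\sigma(\alpha_1)=x\otimes p,\quad\sigma(\beta_1)=y\otimes q,\quad
\sigma(\alpha_2)=x\otimes1,\quad\sigma(\beta_2)=y\otimes1,
\]
and send the remaining generators to $1$. This is a representation in $\U(2,2)$, and its kernel contains $(\alpha_1\alpha_2^{-1})^2\neq1$.

It preserves the diagonal disc in the symmetric space of $\U(2,2)$, and acts there through the representation in $\PSL(2,\RR)$ given by the first tensor factor. The lifted commutator of $x$ and $y$ has translation number in $[-1,1]\cap(\frac12+\ZZ)$, so the latter representation has Euler number $\pm1$. Hence $\sigma$ has Toledo invariant $\pm2$. After conjugating $x$ and $y$ by $\diag(1,-1)$ if necessary, the representations $\sigma^{\oplus(g-1)}$ and $j\oplus1^{\oplus(N-1)}$ have the same Toledo invariant. Now apply Theorem \ref{thm:BGGH}.
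\endproof

\begin{theorem}\label{thm:infinite}
If $A$ is properly infinite, then $\cT(A)$ contains a representation which is not faithful.
\end{theorem}
\proof
There are isometries $s_1,s_2,\dots$ in $A$ with orthogonal ranges, and they generate a unital copy of $\cO_\infty$. The projection $e=1-s_1s_1^*$ is non-zero and has class $0$ in $K_0(\cO_\infty)$. Non-zero projections over $\cO_\infty$ with the same class are equivalent \cite{Cuntz-K}. So $e$ is equivalent to $e\oplus e$, and $eAe$ contains $\cO_2$ unitally. By Proposition \ref{prop:O2}, the component $\cT(A)$ contains
\[\gamma\longmapsto j(\gamma)\otimes s_1s_1^*+1\otimes e.\]
The matrix units $s_is_k^*$, $1\leq i,k\leq N$, give an embedding of $\Sp_2(M_N(\CC))$ in $\Sp_2(A)$, acting as the identity on the complementary corner. The above representation is the image of $j\oplus1^{\oplus(N-1)}$, so Lemma \ref{lem:finite} gives the result.
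\endproof

We can now complete the proof of Theorem \ref{thm:A}. Suppose that (1) holds. By Theorem \ref{thm:BH}, each $M_n(A)$ maps unitally to an algebra with dimension. Every $\rho\in\cT(M_n(A))$ becomes maximal there, by Remark \ref{rmk:fuchsian}. Its image is discrete and faithful by Theorem \ref{thm:discrete}, and hence so is $\rho$. This gives (2). Clearly (2) implies (3), and (3) implies (1) by Theorem \ref{thm:infinite}. The assertion about tracial states follows from Theorem \ref{thm:BH} and the remarks preceding it.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Representations over factors of type $\mathrm{II}_1$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Values of the Toledo invariant}

Let $M$ be a factor of type $\mathrm{II}_1$, with trace $\tau$. For a projection $p\in M$, the representation $j\otimes p+1\otimes(1-p)$ has Toledo invariant $(2g-2)\tau(p)$. Together with Remark \ref{rmk:fuchsian}, this shows that $T$ takes every value in $[2-2g,2g-2]$. Thus $\Hom(\Gamma,\Sp_2(M))$ has uncountably many connected components. By Theorem \ref{thm:B}, those lying over the two endpoints are higher Teichm\"uller spaces.

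\subsection{An application: maximal representations which are not Anosov}

We finish by proving Theorem \ref{thm:C}. The idea is to perform the deformation of Proposition \ref{prop:O2} on large balls inside finite covers of $\Sigma$.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $S$ be a finite symmetric generating set of $\Gamma$, and let $D_k\subset\Gamma$ be the ball of radius $k$. Choose a finite quotient $\Lambda_k$ of $\Lambda$ in which $D_k$ injects, and regard $D_k$ as a subset of $\Lambda_k$. Put $Y=\bigsqcup_k\Lambda_k$. The bounded product $A=\prod_k\mathrm{End}(\ell^2\Lambda_k)$ embeds unitally in $M$, and such an embedding preserves spectra. So it suffices to find $\rho$ in $\cT(A)$.

For a function $h:Y\to\SL(2,\RR)$, consider the operators on $\CC^2\otimes\ell^2Y$ given by
\[
\rho_h(\gamma)(v\otimes\delta_y)=h(\gamma y)^{-1}j(\gamma)h(y)\,v\otimes\delta_{\gamma y}.
\]
They define a representation in $\Sp_2(A)$ provided the matrices $h(sy)^{-1}j(s)h(y)$, for $s\in S$ and $y\in Y$, are bounded. A family of such representations is continuous if these matrices vary continuously, uniformly in $y$. For $h=1$ we have $\rho_h\in\cT(A)$, by Lemma \ref{lem:path}. The same holds whenever $h$ takes values in $\SO(2)$, since the angles can be scaled to zero.

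For $x\in\Gamma$, write
\[
j(x)=\kappa(x)\begin{pmatrix}e^{\beta(x)}&*\\0&e^{-\beta(x)}\end{pmatrix},
\qquad\kappa(x)\in\SO(2).
\]
The matrices $\kappa(sx)^{-1}j(s)\kappa(x)$ are upper triangular and uniformly bounded. Denote their first row by $(e^{\beta(sx)-\beta(x)},m(s,x))$. There is $K\geq1$ with $|\beta(sx)-\beta(x)|\leq K$, and so $|\beta(x)|\leq K|x|$.

On $D_k\subset\Lambda_k$ put $r(x)=k-|x|$. Let $\psi\geq0$ be a function on $\bigsqcup_kD_k$ which vanishes where $r=0$, and whose increments $\psi(sx)-\psi(x)$ are bounded. Take $h=\kappa\,\diag(e^\psi,e^{-\psi})$ on the balls $D_k$, and $h=1$ elsewhere. If $x,sx\in D_k$, then $h(sx)^{-1}j(s)h(x)$ is upper triangular, with first row
\begin{equation}\label{eq:row}
\bigl(e^{(\beta-\psi)(sx)-(\beta-\psi)(x)},\ m(s,x)\,e^{-\psi(sx)-\psi(x)}\bigr).
\end{equation}
The remaining matrices are bounded and do not depend on $\psi$. We thus obtain a representation $\rho^\psi$, with $\rho^0\in\cT(A)$. It varies continuously as long as the increments of $\psi$ and the function $e^{-\psi}$ vary continuously in the supremum norm.

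First take $\psi=\min(t,\sqrt r)$, for $t\in[0,\infty]$. Continuity for finite $t$ is clear. Also, the increments of $\psi$ differ from those of $\sqrt r$ by at most $1/t$, and $|e^{-\psi}-e^{-\sqrt r}|\leq e^{-t}$. So the path is continuous at $t=\infty$.

Next put
\[\psi_1=\min(3Kr,\ \beta+2Kk)\quad\text{on }D_k.\]
This function has bounded increments and satisfies $\sqrt r\leq\psi_1\leq3Kr$. Along the segment $\psi=(1-t)\sqrt r+t\psi_1$, the increments vary linearly, and the derivative of $e^{-\psi}$ in $t$ is at most $3Kre^{-\sqrt r}$ in absolute value, which is bounded. Hence $\rho=\rho^{\psi_1}$ belongs to $\cT(A)$.

For $x\in D_k$ with $|x|\leq k/4$, we have $\psi_1(x)=\beta(x)+2Kk\geq Kk$. By \eqref{eq:row}, the matrices defining $\rho$ are within $O(e^{-2Kk})$ of the identity on this smaller ball. Fix $\gamma\neq1$, an integer $n\geq1$ and a unit vector $v\in\CC^2$. For large $k$, consider the unit vector
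\[\zeta_k=n^{-1/2}\sum_{i=1}^nv\otimes\delta_{\gamma^i}\in\CC^2\otimes\ell^2\Lambda_k.\]
Then $\|\rho(\gamma)\zeta_k-\zeta_k\|\to\sqrt{2/n}$ as $k\to\infty$. Since $n$ is arbitrary, $1$ is in the spectrum of $\rho(\gamma)$.
\end{proof}

\end{document}
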